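\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\NES}{\textsf{NES}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Importance sampling of partially directed walks]
{On the importance sampling of partially directed walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth estimated the number of self-avoiding walks crossing a square by
sequential importance sampling. For the variant of his sampler that uses
only North, East and South steps, Bousquet-M\'elou showed that the
relative variance on a square of side $k$ is asymptotic to
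$\frac32\,2^{k(k+1)}/(k+1)^{2k}$. She deduced this from a uniform
estimate for $k\times\ell$ rectangles, obtained by the kernel method and
complex analysis.

We give a short proof by linear algebra, with a smaller error term. On
symmetric vectors, the transfer matrix is within distance $9$ of an
operator of rank one, and the estimate follows. We also correct the
higher order terms of the original statement. In the range $\ell=o(2^k)$
the variance is asymptotic to $\frac32(2^{k+1}+3k)^\ell$, and the term
$3k$ can be dropped only when $k\ell=o(2^k)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the self-avoiding walks that join the South-West and North-East
corners of a square grid. To estimate their number, Knuth~\cite{knuth}
grew a random walk one step at a time, picking uniformly among the
\emph{eligible} steps, that is, those after which the walk can still be
completed. If $p(w)$ is the probability of producing $w$, the random
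variable $X=1/p(w)$ satisfies
$$
\E(X)=\sum_w 1\qquad\hbox{and}\qquad \E(X^2)=\sum_w\frac1{p(w)}.
$$
So $X$ is an unbiased estimator of the number of walks. A standard
measure of its accuracy is the relative variance $\Var(X)/\E(X)^2$
(see~\cite{CD} for another one).

Bassetti and Diaconis~\cite{BD} treated the sampler restricted to North
and East steps, whose relative variance on a square of side $k$ has
order $\sqrt k$. Bousquet-M\'elou~\cite{BM} then allowed South steps as
well. These walks are called \emph{partially directed}, or \NES-walks.
Let $X_{k,\ell}$ be the corresponding estimator in a rectangle of height
$k$ and width $\ell$. The main result of~\cite{BM}, Proposition~5, is
the uniform estimate
\begin{equation}\label{eq:BM}
\E(X_{k,\ell}^2)=\alpha_k\rho_k^{-\ell}+O(9^\ell k),
\end{equation}
together with expansions of $\rho_k\sim2^{-k-1}$ and $\alpha_k\sim3/2$.
The proof first computes the generating function of the second moments
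by the kernel method. It then continues an algebraic function to a slit
plane, locates all zeroes of the denominator, and bounds a Cauchy
integral in three regimes. We know of no other proof in the literature.

\medskip
In this note we derive~\eqref{eq:BM} from the identity
\begin{equation}\label{eq:key}
2^{|i-j|}=\bigl(2^{i-j}+2^{j-i}\bigr)-2^{-|i-j|}.
\end{equation}
Up to a factor $3$ and boundary effects, the left-hand side is the
transfer matrix of the problem. The bracket has rank one on symmetric
vectors, and the last term has row sums less than $3$. Hence all
relevant eigenvalues but one are less than $9$ in modulus. This
gives~\eqref{eq:BM} and the asymptotic variance without solving any
equation. For the higher order terms of $\rho_k$ and $\alpha_k$ we
compute a single eigenvector.

The statement of~\cite[Prop.~5]{BM} needs a correction.\footnote{All
references to~\cite{BM} are to the arXiv text dated August 24th, 2012.
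We have not compared it with the journal text.} Some coefficients in the
two expansions are wrong. As a consequence, the equivalent
$\Var(X_{k,\ell})\sim\frac32\,2^{(k+1)\ell}$, claimed for $\ell=o(2^k)$,
holds only for $k\ell=o(2^k)$. Squares are not affected. We prove the
whole proposition in corrected form, with error terms at least as small
as the original ones, and with an equivalent of the variance that is
valid for all $\ell$.

Our tools are classical. The possibility of using a transfer matrix is
mentioned in~\cite[Sec.~2.2]{BM}, but is not pursued there. Ours is a
modification of the Kac--Murdock--Szeg\H o matrix $(q^{|i-j|})$ at
$q=2$, and the three-term recurrence that we use for its eigenvector is
the usual one for such matrices~\cite{KMS,fikioris}. For $q>1$, the
unmodified matrix is known to have a bounded spectrum apart from two
outliers, only one of which has a symmetric eigenvector. See
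Trench~\cite{trench} and Fikioris~\cite{fikioris}. We claim no novelty
for this phenomenon, or for explaining it by a perturbation of low rank.
Our contribution is to apply it to the sampler.

\medskip
Section~\ref{sec:exact} writes $\E(X_{k,\ell}^2)$ as a sum of
exponentials and contains the main argument. Section~\ref{sec:asympt}
draws the asymptotic consequences. In Section~\ref{sec:back} we compare
them with the original statement and check the correction independently.
A last comment sharpens the error term further.

\section{Exact results for \NES-walks}\label{sec:exact}

When $k=1$, the variable $X_{1,\ell}$ is constant, equal to $2^\ell$.
From now on we assume $k\ge2$ and $\ell\ge1$. Vectors and matrices are
indexed by the heights $0,\ldots,k$, and $\one$ is the all-ones vector.

\subsection{The probability of a walk}

An \NES-walk crossing the rectangle is encoded by the heights
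$h_1,\ldots,h_\ell$ of its East steps, which are arbitrary in
$\{0,\ldots,k\}$. In particular $\E(X_{k,\ell})=(k+1)^\ell$. Set $h_0=0$
and
$$
(d_i,e_i)=\begin{cases}(3,\,1)&\hbox{if }0<i<k,\\
(2,\,1/2)&\hbox{if }i\in\{0,k\}.\end{cases}
$$
Define the matrix $W$ by
\begin{equation}\label{eq:W}
W_{ij}=d_i\,2^{|i-j|}e_j+B_{ij},\qquad\hbox{where }B=\diag(1,0,\ldots,0,1).
\end{equation}
The following lemma is a column-by-column form of~\cite[Lemma~1]{BM}.

\begin{Lemma}\label{lem:W}
The walk $w$ with heights $h_1,\ldots,h_\ell$ satisfies
$1/p(w)=W_{h_0h_1}\cdots W_{h_{\ell-1}h_\ell}$. Consequently,
$\E(X_{k,\ell}^2)=(W^\ell\one)_0$.
\end{Lemma}

\begin{proof}
The number $1/p(w)$ is the product of the numbers of eligible steps
along $w$. On the East side of the rectangle, all steps are forced.
Suppose that $w$ enters another vertical line at height $i$ and leaves
it at height $j$. On entering, it has $d_i$ eligible steps. After a
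vertical step ending at height $h$, it has $d_h-1=2e_h$. So this line
contributes $d_i$ if $j=i$, and $d_i\cdot2^{|i-j|-1}\cdot2e_j$
otherwise. In both cases this is $W_{ij}$. Summing over
$h_1,\ldots,h_\ell$ gives the second claim.
\end{proof}

In particular,
\begin{equation}\label{eq:l1}
\E(X_{k,1}^2)=2+(4+8+\cdots+2^k)+2^k=3\cdot2^k-2.
\end{equation}

\noindent{\bf Example.} For $k=2$,
$$
W=\begin{pmatrix}2&4&4\\3&3&3\\4&4&2\end{pmatrix}
\quad\hbox{acts on the vectors $(f_0,f_1,f_0)$ as}\quad
\begin{pmatrix}6&4\\6&3\end{pmatrix},
$$
with eigenvalues $(9\pm\sqrt{105})/2$. The larger one exceeds $9$.

\subsection{The spectrum of the transfer matrix}

Let $V$ be the space of real vectors that are \emph{symmetric}, meaning
that $f_i=f_{k-i}$ for all $i$. It contains $\one$ and
$\delta:=(1,0,\ldots,0,1)$. We give it the inner product
$$
\langle f,g\rangle=\sum_{i=0}^k\frac{2e_i}{d_i}f_ig_i
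=f_0g_0+\frac23\sum_{i=1}^{k-1}f_ig_i .
$$
Then $\langle\delta,f\rangle=f_0$, $\|\delta\|=1$ and
$\|\one\|\le\sqrt k$. The matrix $W$ preserves $V$ because
$W_{k-i,k-j}=W_{ij}$. It is self-adjoint because $(e_i/d_i)W_{ij}$ is
symmetric in $i$ and $j$. Let $\la_1\ge\la_2\ge\cdots$ be its
eigenvalues on $V$, with orthonormal eigenvectors
$f^{(1)},f^{(2)},\ldots$ By Lemma~\ref{lem:W},
\begin{equation}\label{eq:spec}
\E(X_{k,\ell}^2)=\langle\delta,W^\ell\one\rangle=\sum_rc_r\la_r^\ell,
\qquad\hbox{where }c_r=\langle\delta,f^{(r)}\rangle\langle f^{(r)},\one\rangle .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_r|c_r|\le\|\delta\|\,\|\one\|\le\sqrt k .
\end{equation}

\begin{Proposition}\label{prop:spec}
We have $|\la_r|<9$ for all $r\ge2$, and $|\la_1-\mu|<9$, where
$$
\mu=2^{k+1}+3k-1-3\cdot2^{-k}.
$$
Moreover, $\la_1>9$ and $c_1>0$.
\end{Proposition}

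\begin{proof}
By~\eqref{eq:key}, we have $W=R-C$ with
$$
R_{ij}=d_i\bigl(2^{i-j}+2^{j-i}\bigr)e_j
\qquad\hbox{and}\qquad
C_{ij}=d_i\,2^{-|i-j|}e_j-B_{ij}.
$$
Like $W$, these matrices act as self-adjoint operators on $V$.

Since $0\le C_{ij}\le3\cdot2^{-|i-j|}$, the row sums of $C$ are less
than $3\sum_{n\in\mathbb Z}2^{-|n|}=9$. So its eigenvalues have modulus
less than $9$, and therefore $\|C\|<9$.

Let $u_i=d_i(2^i+2^{k-i})$. For $f\in V$, symmetry gives
$\sum_j2^je_jf_j=\sum_j2^{k-j}e_jf_j=\frac14\langle u,f\rangle$, whence
$$
Rf=2^{-k-2}\langle u,f\rangle\,u .
$$
Thus $R$ has rank one on $V$, and its non-zero eigenvalue is
$$
2^{-k-2}\|u\|^2
=2^{-k-2}\Bigl(4(2^k+1)^2+6\sum_{i=1}^{k-1}\bigl(4^i+4^{k-i}+2^{k+1}\bigr)\Bigr)=\mu .
$$
Weyl's inequality~\cite[Cor.~III.2.6]{bhatia} says that the $r$th
largest eigenvalues of two self-adjoint operators differ by at most the
norm of their difference. Applied to $W$ and $R$, it proves the first
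two claims. In particular $\la_1>0$.

Finally, $\E(X_{k,\ell}^2)\ge\E(X_{k,\ell})^2$. For fixed $k$ and
$\ell\to\infty$, this reads $c_1\la_1^\ell\ge(k+1)^{2\ell}-o(9^\ell)$.
Hence $c_1>0$ and $\la_1\ge(k+1)^2$. This gives $\la_1>9$ for $k\ge3$,
and the example covers $k=2$.
\end{proof}

\noindent{\bf Remark (average length).} The length of a walk is
$\ell+h_1+\sum_{m=2}^{\ell}|h_m-h_{m-1}|+(k-h_\ell)$. For a uniform
walk, $h_1,\ldots,h_\ell$ are independent and uniform on
$\{0,\ldots,k\}$. The average length is therefore
\begin{equation}\label{eq:length}
L_{k,\ell}=k+\ell+(\ell-1)\frac{k(k+2)}{3(k+1)}=\frac{k\ell}3+O(k+\ell),
\end{equation}
in agreement with~\cite[Sec.~2.2]{BM}.

\section{Asymptotic results for \NES-walks}\label{sec:asympt}

Here is the corrected form of~\cite[Prop.~5]{BM}.

\begin{Proposition}\label{prop:main}
Let $k\ge2$ and $M_k(x)=\sum_{\ell\ge1}\E(X_{k,\ell}^2)x^\ell$.

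\smallskip\noindent{\rm(i)} The series $M_k$ is rational and has exactly
one pole $\rho_k$ in the disc $|x|\le1/9$. This pole lies in $(0,1/9)$,
and $M_k(x)\sim\alpha_k/(1-x/\rho_k)$ as $x\to\rho_k$, with
$\alpha_k>0$. For all $\ell\ge1$,
\begin{equation}\label{eq:unif}
\bigl|\E(X_{k,\ell}^2)-\alpha_k\rho_k^{-\ell}\bigr|\le9^\ell\sqrt k .
\end{equation}

\smallskip\noindent{\rm(ii)} As $k\to\infty$, uniformly in $\ell\ge1$,
$$
\Var(X_{k,\ell})\sim\E(X_{k,\ell}^2)\sim\frac32\,\rho_k^{-\ell}.
$$
This is asymptotic to $\frac32(2^{k+1}+3k)^\ell$ if $\ell=o(2^k)$. It is
asymptotic to $\frac32\,2^{(k+1)\ell}$ if and only if $k\ell=o(2^k)$.
When $k,\ell\to\infty$, the variance and the relative variance are both
$8^{(1+o(1))L_{k,\ell}}$, hence exponential in the average length.

\smallskip\noindent{\rm(iii)} As $k\to\infty$,
\begin{align*}
\rho_k={}&\frac1{2^{k+1}}-\frac{6k-9}{2\cdot4^{k+1}}
+\frac{27k^2-66k+23}{2\cdot8^{k+1}}\\
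&-\frac{576k^3-1872k^2+1260k+87}{8\cdot16^{k+1}}
+\frac{3375k^4}{8\cdot32^{k+1}}+O\Bigl(\frac{k^3}{32^k}\Bigr),\\[2mm]
\alpha_k={}&\frac32-\frac{9k-4}{2^{k+2}}+\frac{54k^2-60k+1}{2\cdot4^{k+1}}
-\frac{729k^3-1296k^2+162k+280}{4\cdot8^{k+1}}+O\Bigl(\frac{k^4}{16^k}\Bigr).
\end{align*}
\end{Proposition}

\begin{proof}
The first step proves (i) and (ii). The other two serve only to compute
the coefficients in~(iii).

\medskip
\noindent{\bf Step 1. The pole and the variance}\\
By~\eqref{eq:spec}, $M_k(x)=\sum_rc_r\la_rx/(1-\la_rx)$. So (i) follows
from Proposition~\ref{prop:spec} and~\eqref{eq:CS}, with
$\rho_k=1/\la_1$ and $\alpha_k=c_1$.

We know that $\la_1=2^{k+1}+3k+O(1)$. By~\eqref{eq:l1}, the case
$\ell=1$ of~\eqref{eq:unif} reads $\alpha_k\la_1=3\cdot2^k+O(\sqrt k)$.
Hence $\alpha_k\to3/2$. For all $\ell\ge1$,
$$
\frac{9^\ell\sqrt k+\E(X_{k,\ell})^2}{\la_1^\ell}
\le\frac{9\sqrt k+(k+1)^2}{\la_1}\longrightarrow0,
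$$
which proves the first claim of (ii). The others follow
from~\eqref{eq:length} and from
$$
\log\frac{\la_1}{2^{k+1}+3k}=O(2^{-k}),\qquad
\log\frac{\la_1}{2^{k+1}}\sim\frac{3k}{2^{k+1}}.
$$

\medskip
\noindent{\bf Step 2. The dominant eigenvector}\\
Write $x=\rho_k$. Let $f$ be a non-zero multiple of $f^{(1)}$, and put
$F_i=\sum_j2^{|i-j|}e_jf_j$. The equation $f=xWf$ says that
\begin{equation}\label{eq:fF}
f_i=3xF_i\quad(0<i<k),\qquad(1-x)f_0=2xF_0 .
\end{equation}
The quantity $2\cdot2^{|n-1|}-5\cdot2^{|n|}+2\cdot2^{|n+1|}$ equals $3$
for $n=0$ and vanishes for the other integers $n$. Likewise,
$2\cdot2^{|j-1|}-2^j$ equals $3$ for $j=0$ and vanishes for $j>0$. Hence
\begin{align}
2F_{i-1}-5F_i+2F_{i+1}&=3f_i=9xF_i\qquad(0<i<k),\label{eq:rec}\\
2F_1-F_0&=\frac32f_0=\frac{3x}{1-x}F_0.\label{eq:bdry}
\end{align}
Define $v\in(0,1/3)$, and then $s$ and $t$, by
\begin{equation}\label{eq:v}
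x=\frac{v(1+v)}{1-3v},\qquad s=\frac{1-3v}2,\qquad t=s^k .
\end{equation}
Then $0<v<x<1/9$ and $2s+2/s=5+9x$. The solutions of~\eqref{eq:rec} are
thus spanned by $s^i$ and $s^{k-i}$. As $F$ is symmetric and non-zero,
we can scale $f$ so that
$$
F_i=s^i+s^{k-i}.
$$
Now~\eqref{eq:bdry} becomes $2(1-x)(s+t/s)=(1+2x)(1+t)$. This equation
is linear in $t$, and gives
\begin{equation}\label{eq:t}
t=\frac{v(1-3v)P(v)}{D(v)},\qquad\hbox{with}\quad
\begin{cases}P(v)=2-3v-v^2,\\ D(v)=1-4v-3v^2+2v^3.\end{cases}
\end{equation}
Both $P$ and $D$ are positive on $[0,1/9]$.

By~\eqref{eq:fF}, $f_0=2xb$ with $b=(1+t)/(1-x)$. Summing two geometric
progressions, we get
$$
\alpha_k=\frac{f_0\langle f,\one\rangle}{\langle f,f\rangle}
=\frac{b\left(b+2\,\frac{s-t}{1-s}\right)}
{b^2+3\,\frac{s-t}{1-s}\cdot\frac{s+t}{1+s}+3(k-1)t}.
$$
With $\eta=(1-3v)/D(v)$, equations~\eqref{eq:v} and~\eqref{eq:t} give
$t=\eta vP(v)$ and
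$$
b=\eta(1-v)(1+3v),\qquad
\frac{s-t}{1-s}=\eta\,\frac{(1-v)(1-7v-4v^2)}{1+3v},\qquad
\frac{s+t}{1+s}=\eta\,\frac{1-9v^2}{3(1-v)}.
$$
Therefore
\begin{equation}\label{eq:alpha}
\alpha_k=\frac{(1-v)^2(3-8v+v^2)}{2-6v+15v^2+9v^4+3(k-1)vP(v)D(v)/(1-3v)}.
\end{equation}

\medskip
\noindent{\bf Step 3. The expansions}\\
Let $\eps=2^{-k-1}$. Since $t=2\eps(1-3v)^k$, equation~\eqref{eq:t} can
be written $v=\eps\Phi(v)$, where $\Phi(z)=(1-3z)^k\psi(z)$ and
$$
\psi(z)=\frac{2D(z)}{(1-3z)P(z)}=1+\frac z2-\frac{19}4z^2-\frac{183}8z^3+O(z^4).
$$
The function $\psi$ is smooth on $[0,1/9]$ and does not depend on $k$.
So the $m$th derivative of $\Phi$ is $O(k^m)$ on this interval. Start
from $v<x=O(\eps)$ and substitute five times into $v=\eps\Phi(v)$, using
Taylor's formula. Each substitution multiplies the error by $O(k\eps)$,
so that
$$
v=\eps+v_2\eps^2+v_3\eps^3+v_4\eps^4+v_5\eps^5+O(k^5\eps^6),
$$
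where the $v_m$ are the coefficients of the formal solution. By Lagrange
inversion~\cite[App.~A.6]{FS}, they are
$v_m=\frac1m[z^{m-1}](1-3z)^{mk}\psi(z)^m$. Thus
\begin{align*}
v_2&=-3k+\tfrac12,&
v_3&=\tfrac{27}2k^2-9k-\tfrac92,\\
v_4&=-72k^3+90k^2+\tfrac{69}2k-\tfrac{239}8,&
v_5&=\tfrac{3375}8k^4+O(k^3).
\end{align*}
By~\eqref{eq:v}, $\rho_k=v+4v^2+12v^3+36v^4+O(v^5)$, that is,
\begin{multline*}
\rho_k=\eps+(v_2+4)\eps^2+(v_3+8v_2+12)\eps^3\\
+(v_4+8v_3+4v_2^2+36v_2+36)\eps^4+v_5\eps^5+O(k^3\eps^5).
\end{multline*}
This is the first expansion of (iii). Since $kv\to0$,
equation~\eqref{eq:alpha} gives
\begin{align*}
\alpha_k&=\frac{3-14v+20v^2-10v^3+v^4}{2+6(k-2)v-15(k-2)v^2-30(k-1)v^3+O(kv^4)}\\
&=\frac32+a_1v+a_2v^2+a_3v^3+O(k^4v^4),
\end{align*}
with
$$
a_1=-\frac{9k-4}2,\qquad a_2=\frac{54k^2-87k-2}4,\qquad
a_3=-\frac{81k^3-225k^2+48k+121}2 .
$$
Hence
$$
\alpha_k=\frac32+a_1\eps+(a_1v_2+a_2)\eps^2+(a_1v_3+2a_2v_2+a_3)\eps^3+O(k^4\eps^4),
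$$
which is the second expansion.
\end{proof}

\section{Back to the original statement}\label{sec:back}

Taking $\ell=k$ in Proposition~\ref{prop:main}(ii) gives back the
relative variance $\frac32\,2^{k(k+1)}/(k+1)^{2k}$ found in~\cite{BM}.
Apart from being sharper, our statement departs from~\cite[Prop.~5]{BM}
on three points. On each of them the original cannot hold as printed.

\medskip
\noindent{\bf 1. The expansions.} In~\cite{BM} they begin with
$$
\rho_k=\eps+\tfrac92\eps^2+O(k\eps^3),\qquad
\alpha_k=\tfrac32-\tfrac{9k-4}2\eps+O(k^2\eps^2).
$$
Together with~\eqref{eq:BM}, this would imply
$\E(X_{k,2}^2)=6\cdot4^k-(9k+23)2^k+O(k^2)$. But this moment can be
computed from Lemma~\ref{lem:W} alone. The first and last row sums of
$W$ are given by~\eqref{eq:l1}, and the others are
\begin{equation}\label{eq:rows}
(W\one)_i=\tfrac92\bigl(2^i+2^{k-i}\bigr)-9\qquad(0<i<k).
\end{equation}
Therefore
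$$
\E(X_{k,2}^2)=(2+2^k)(3\cdot2^k-2)+\sum_{i=1}^{k-1}2^{i+1}(W\one)_i
=6\cdot4^k+(9k-23)2^k+20 .
$$
This contradicts the printed expansions and agrees with ours. Its values
$96$, $436$, $1764$ for $k=2,3,4$ also agree with the exact series
of~\cite[Prop.~2]{BM}.

The slip is a local one. Our $s$ is the root that is expanded at the end
of the proof of~\cite[Lemma~7]{BM}, and~\eqref{eq:t} is equivalent to
the equation solved there, also by repeated substitution. The expansion
printed there amounts to $v_2=1/2$ instead of $v_2=1/2-3k$, and the
later terms are affected too.

\medskip
\noindent{\bf 2. The range of $\ell$.} The width
$\ell=\lfloor2^{k+1}/k\rfloor$ is $o(2^k)$. Yet, by Step~1, the ratio of
$\Var(X_{k,\ell})$ to $\frac32\,2^{(k+1)\ell}$ then tends to $e^3$.

\medskip
\noindent{\bf 3. The case $k=1$.} Here $M_1(x)=4x/(1-4x)$, whose pole
$\rho_1=1/4$ exceeds $1/9$. The estimate~\eqref{eq:unif} remains true,
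with $\alpha_1=1$ and no error.

\section{Final comments}

The factor $\sqrt k$ in~\eqref{eq:unif} can be replaced by a constant.
From~\eqref{eq:W}, \eqref{eq:l1} and~\eqref{eq:rows} one checks that
$W\one+9\cdot\one=3W\delta+\delta$. Take the inner product with
$f^{(r)}$. Since $\la_r>-9$, we obtain
$$
c_r=\frac{3\la_r+1}{\la_r+9}\,\langle\delta,f^{(r)}\rangle^2
\le3\,\langle\delta,f^{(r)}\rangle^2 .
$$
So the positive $c_r$ add up to at most $3\|\delta\|^2=3$, while
$\sum_rc_r=\langle\delta,\one\rangle=1$. It follows that
$\sum_r|c_r|\le5$, and that for all $k$ and $\ell$,
$$
\bigl|\E(X_{k,\ell}^2)-\alpha_k\rho_k^{-\ell}\bigr|\le5\cdot9^\ell .
$$

Our argument relies on the absence of West steps, which makes $1/p(w)$ a
product over columns. It says nothing about the question, raised
in~\cite[Sec.~4]{BM}, of whether the relative variance of Knuth's
original sampler is exponential in $k^2$.

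\end{document}
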